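# One Star Suffices: Tight Bounds for Parameterized Regular Expressions

Claude

*Autonomous unpublished manuscript*

**Abstract**

A parameterized regular expression contains variables that stand for letters. Barceló, Libkin and Reutter proved that nonemptiness under the certainty semantics and universality under the possibility semantics are EXPSPACE-complete. We determine the space complexity of both problems up to a constant factor. For expressions of size $n$ with $k\le(1-\epsilon)n$ variables over $q\ge2$ letters, and $k$ large, the nondeterministic space needed is $\Theta(q^k\log n)$ and $\Theta(q^kn)$, respectively. The shortest word and the smallest NFA of the certainty language have worst-case size $(\Theta(n))^{q^k}$. All lower bounds are unconditional, and hold for expressions with a single Kleene star in which no variable is repeated. In particular, both problems are EXPSPACE-complete for such expressions over two letters.

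## 1 Introduction

Consider the expression $e=(\varepsilon|0)\,x\,(11|111)^*$, in which the variable $x$ stands for one of the letters $0,1$. Its *possibility* language $\mathcal L_\Diamond(e)$ contains the words matched for some value of $x$. Its *certainty* language $\mathcal L_\Box(e)$ contains those matched for both values. The shortest word of $\mathcal L_\Box(e)$ is $0111$, which splits as $0\cdot111$ when $x=0$ and as $01\cdot11$ when $x=1$. So different valuations may have to cut the same word at different points. We show that these cutting points alone can serve as the memory of a machine.

**Earlier work on parameterized expressions** Barceló, Libkin and Reutter [2] studied both semantics, motivated by graph databases and program analysis. They proved that nonemptiness of $\mathcal L_\Box(e)$ and universality of $\mathcal L_\Diamond(e)$ are EXPSPACE-complete, even when no variable is repeated. The number of stars in their reductions grows with the input, while without stars they found nonemptiness to be $\Sigma_2^p$-complete.

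This leaves two gaps. The first is the complexity for a bounded number of stars. The second is quantitative. EXPSPACE-hardness gives a space lower bound of $2^{n^\delta}$ for some $\delta>0$, whereas the algorithm that follows all $q^k$ valuations at once may use about $q^n$ space. We show that one star is enough for hardness, and that this algorithm is optimal even then.

**Related work** Nonemptiness of an intersection of automata is PSPACE-complete [7]. Kasai and Iwata [6] showed that $j$ automata can simulate space of order $j\log n$, and Wehar [13] proved unconditional lower bounds of this order. Shortest words in intersections are studied in [1]. We also spread a work tape over many automata. Here, however, all $q^k$ automata come from one short expression, and differ only in the labels of $k$ positions.

Describing faulty encodings by an expression goes back to Meyer and Stockmeyer [8]. Ordinary expressions whose shortest missing word has length $2^{\Omega(n)}$ appear in [3]. Mika and Szykuła [9] proved that cofiniteness and factor universality of the star of a finite set are PSPACE-complete. We borrow their ideas of storing a set in the possible factorizations of a word, and of punishing a wrong move by making that set full. From [2] we take the use of variables as an address, and of a prefix that assigns different tasks to different valuations.

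**Organization** Sections 2 and 3 fix the notation and the problems. Section 4 states the results on decision problems, and Section 5 those on automata. Section 6 describes what remains open. The appendix contains the full proofs.

## 2 Preliminaries

Fix $\Sigma=\{0,\dots,q-1\}$ with $q\ge2$. All constants may depend on $q$, and logarithms are binary unless a base is shown. A *parameterized regular expression* is built from $\emptyset$, $\varepsilon$, letters and variables by union, concatenation and star. Its *size* is the number of written symbols. A variable is one symbol, and concatenation is written by juxtaposition. A *valuation* $\nu$ assigns a letter to each variable, and $\nu(e)$ is the resulting ordinary expression.

**Definition 1 ([2])** $\ \mathcal L_\Box(e)=\bigcap_\nu\mathcal L(\nu(e))$ *and* $\mathcal L_\Diamond(e)=\bigcup_\nu\mathcal L(\nu(e))$.

An expression is *simple* if no variable occurs twice, and *one-star* if the star symbol occurs at most once. Inside expressions, $\Sigma$ abbreviates the union of all letters, and $\bar1$ the union of the letters other than $1$. We write $\Sigma^{\le j}$ for $(\varepsilon|\Sigma)^j$. All abbreviations and powers are written out when size is measured. The letters of a word $w$ are $w[0],w[1],\dots$

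## 3 Basic Problems

For $*\in\{\Box,\Diamond\}$ we consider the following problems from [2].

- NONEMPTINESS$_*$: decide whether $\mathcal L_*(e)\ne\emptyset$.
- UNIVERSALITY$_*$: decide whether $\mathcal L_*(e)=\Sigma^*$.
- CONTAINMENT$_*$: decide whether $\mathcal L_*(e_1)\subseteq\mathcal L_*(e_2)$.
- NONEMPTYINTREG$_*$: decide whether $\mathcal L_*(e)$ meets the language of a given ordinary expression.

An *$(n,k)$-expression* has size at most $n$ and at most $k$ variables. We call $(n,k)$ *admissible* if $n\ge2$ and
$$0\le k\le n-Cn/\log n,$$
where $C$ is a constant, depending only on $q$, that is fixed in the appendix. For each $\epsilon>0$ and large $n$, this includes all $k\le(1-\epsilon)n$. The space used by a nondeterministic machine on an input is the supremum over its computations.

## 4 Decision problems

### 4.1 Nonemptiness

The following strengthens the first part of Theorem 1 of [2].

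**Theorem 1**

- *NONEMPTINESS$_\Box$ for $(n,k)$-expressions can be solved in nondeterministic space $O(q^k\log n)$.*
- *Let $A$ be a nondeterministic machine that solves it for simple one-star expressions. There is $c>0$ such that, for every admissible $(n,k)$ with $k$ large enough, $A$ uses space at least $c\,q^k\log n$ on some simple one-star $(n,k)$-expression.*
- *The problem is EXPSPACE-complete for simple one-star expressions.*

The restrictions are the strongest of their kind. Without stars the problem is in $\Sigma_2^p$ [2], and over one letter there is only one valuation.

*Proof sketch:* Our expressions have the form $\alpha\beta^*$, and their words are read as sequences of rows of equal length. Each valuation cuts each row once. We view the cut as a token, whose column stores $\Theta(\log n)$ bits. A row tells all tokens how to move, and one token checks that the row is well formed. Special rows let a token compare part of its valuation with a given word. This orders the tokens, so that they can be used as a tape. □

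Only a constant number of tokens are needed for bookkeeping. The same construction therefore gives the exact exponent for shortest words.

**Theorem 2** *If $e$ is an $(n,k)$-expression and $\mathcal L_\Box(e)\neq\emptyset$, then $\mathcal L_\Box(e)$ contains a word of length at most $n^{q^k}$. Conversely, there is $c>0$ such that, for every admissible $(n,k)$, some simple one-star $(n,k)$-expression has a nonempty certainty language in which all words have length at least $(c(n-k))^{q^k}$.*

### 4.2 Universality

Under the possibility semantics a valuation carries a set of tokens, and stores linearly many bits.

**Theorem 3**

- *UNIVERSALITY$_\Diamond$ for $(n,k)$-expressions can be solved in nondeterministic space $O(q^kn)$.*
- *Let $A$ be a nondeterministic machine that solves it for simple one-star expressions. There is $c>0$ such that, for every admissible $(n,k)$ with $n$ large enough, $A$ uses space at least $c\,q^k(n-k)$ on some simple one-star $(n,k)$-expression.*
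- *The problem is EXPSPACE-complete for simple one-star expressions.*

**Theorem 4** *If $e$ is an $(n,k)$-expression and $\mathcal L_\Diamond(e)\neq\Sigma^*$, then $\mathcal L_\Diamond(e)$ misses a word of length at most $2^{nq^k}$. Conversely, there is $c>0$ such that, for every admissible $(n,k)$, some simple one-star $(n,k)$-expression has a non-universal possibility language whose shortest missing word has length at least $2^{c(n-k)q^k}$.*

Taking the largest admissible $k$ in Theorems 1 and 3 gives the base of the exponential.

**Corollary 1** *In terms of the size $n$ alone, the nondeterministic space complexity of both NONEMPTINESS$_\Box$ and UNIVERSALITY$_\Diamond$ is $q^{(1+o(1))n}$.*

### 4.3 Containment

As noted in [2], emptiness is containment in $\emptyset$, and universality is containment of $\Sigma^*$. Nonemptiness is also nonempty intersection with $\Sigma^*$. With the upper bounds of [2], this covers the other EXPSPACE-complete entries in the summary table of that paper.

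**Corollary 2** *CONTAINMENT$_\Box$, CONTAINMENT$_\Diamond$ and NONEMPTYINTREG$_\Box$ are EXPSPACE-complete for simple one-star expressions.*

## 5 Computing automata

Theorem 6 of [2] gives binary expressions of size $O(k)$ whose certainty languages need NFAs with $2^{\Omega(2^k)}$ states. Our bounds on shortest words show that the product over all valuations is optimal, up to a constant factor in the base.

**Theorem 5** *For every $(n,k)$-expression $e$, the language $\mathcal L_\Box(e)$ has an NFA with at most $n^{q^k}+1$ states, and $\mathcal L_\Diamond(e)$ has a complete DFA with at most $2^{nq^k}+1$ states. There is $c>0$ such that, for every admissible $(n,k)$, simple one-star $(n,k)$-expressions can require $(c(n-k))^{q^k}$ and $2^{c(n-k)q^k}$ states, respectively.*

| Quantity | Lower bound from [2] | Lower bound here | Upper bound |
|---|---|---|---|
| Space for NONEMPTINESS$_\Box$ | $2^{n^\delta}$ | $\Omega(q^k\log n)$ | $O(q^k\log n)$ |
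| Space for UNIVERSALITY$_\Diamond$ | $2^{n^\delta}$ | $\Omega(q^kn)$ | $O(q^kn)$ |
| Shortest word in $\mathcal L_\Box$ | $2^{2^{n^\delta}}$ | $(\Omega(n))^{q^k}$ | $n^{q^k}$ |
| NFA for $\mathcal L_\Box$ | $2^{2^{\delta n}}$ | $(\Omega(n))^{q^k}$ | $n^{q^k}+1$ |
| Shortest word outside $\mathcal L_\Diamond$ | not stated | $2^{\Omega(nq^k)}$ | $2^{nq^k}$ |

Figure 1: The bounds from [2] are in terms of $n$ alone, for some $\delta>0$. The new lower bounds are shown for large $k\le(1-\epsilon)n$, and use simple one-star expressions.

## 6 Future work

We do not obtain matching bounds when $n-k<Cn/\log n$. For universality, the bounds match up to a constant only when $n-k=\Omega(n)$. Some dependence on $n-k$ is unavoidable, since an expression of size $n$ with $n$ variables is just their concatenation. It remains open how few additional symbols suffice to force space $\Omega(q^k)$.

## 7 APPENDIX: COMPLETE PROOFS

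We define two token games, translate them into one-star expressions, and then program them.

### 7.1 Token games

A *token system* of width $D$ has the *places* $0,\dots,D-1$, and a further place $\mathsf g=-D$ called the *guard*. It consists of:

- a set $\Gamma$ of at most $D$ *commands*, some of which are *tests*;
- a binary relation $\to_a$ on places for each $a\in\Gamma$;
- integers $t,b\ge1$ with $2t+b\le D$, and parameterized expressions $X_0,\dots,X_{t-1}$ without stars, all of whose words have length $b$.

A *signal* is a pair $(a,v)\in\Gamma\times\Sigma^b$. A place $p'$ is a *$\nu$-successor* of $p$ under $(a,v)$ if either

- $p\to_ap'$, or
- $a$ is a test, $0\le p=p'<t$, and $v\in\mathcal L(\nu(X_p))$.

The *shifts* of the system are the differences $p'-p$ with $p\ne\mathsf g$ and $p\to_ap'$ for some $a$. We list them as $\delta_1,\dots,\delta_r$. They lie strictly between $-2D$ and $D$.

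In both games every token belongs to a valuation, and its successors are taken with respect to that valuation. In each step, one signal is chosen for all tokens.

**Gathering.** There are $h\ge1$ additional variables $z_1,\dots,z_h$, and $\nu(z_1\cdots z_h)$ is the *class* of $\nu$. Each class $z$ has an initial place $\iota(z)$, and these places are pairwise at distance at least $h$. Each valuation has one token, which starts at the initial place of its class. In a step, every token must move to one of its successors. The step is impossible if some token has none.

**Clearing.** We require $\mathsf g\to_a\mathsf g$ for all $a$. Each valuation starts with tokens at $\mathsf g$ and at a fixed place $p_0\neq\mathsf g$. In a step, every token is replaced by tokens at all its successors. A token without successors disappears.

A *play* is a finite sequence of steps. It stops as soon as all tokens are at $\mathsf g$, and is then *successful*. A game is *guarded* if some token is at $\mathsf g$ at every moment of every play. Clearing games are always guarded.

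### 7.2 From games to expressions

For gathering, a *witness* for $e$ is a word in $\mathcal L_\Box(e)$. For clearing, it is a word outside $\mathcal L_\Diamond(e)$.

**Lemma 1** *For every guarded game there is a one-star expression $e$ of size $\sum_i|X_i|+O(D)$ such that:*

1. *each $X_i$ and each $z_i$ is written once, and there are no other occurrences of variables;*
2. *if some play is successful, then $e$ has a witness;*
3. *if $e$ has a witness of length $\ell$, then some successful play has at most $\ell/D$ steps.*

*The constant in $O(D)$ depends only on $q$, $|\Gamma|$, $r$ and $h$.*

*Proof:* Number the commands from $0$. We encode a signal by a *row* $R(a,v)$ of length $B=(r+7)D$. It is the concatenation of the following *lines*, each with columns $0,\dots,D-1$. Unspecified letters are $0$.

| Line | Content |
|---|---|
| $-1$ | $1^D$ |
| $0$ | $0^D$ |
| $i$, for $1\le i\le r$ | $1$ in column $p$ iff $p\to_ap+\delta_i$ |
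| $r+1$ | $1$ in column $p$ iff $a$ is a test and $p<t$ |
| $r+2$ | $1$ in column $a$ |
| $r+3$ | $1^{t-1}\,0\,v\,1^{D-t-b}$ |
| $r+4$ and $r+5$ | $1^D$ |

Place $p$ corresponds to offset $D+p$ in a row. So the guard is at the start of the row, and the other places are in line $0$. Put
$$E=1^D\Sigma^{D-1},\qquad Y=(1|0X_{t-1})(1|0X_{t-2})\cdots(1|0X_0),$$
$$\rho_i=0\,\Sigma^{iD-1}\,1\,\Sigma^{B+\delta_i-(i+2)D}\,E\qquad(1\le i\le r),$$
$$\tau=0\,\Sigma^{(r+1)D-1}\,1\,\Sigma^{2D-1}\,Y\,\Sigma^{2D-t-b+1}\,E.$$
All exponents are positive, and the words of $\rho_i$ have length $B+\delta_i$.

Let $R_a$ be $R(a,v)$ with $\Sigma^b$ in place of $v$. Let $G_a$ denote the union of the languages $1\Sigma^{D+p-1}$ over all $p\ge0$ with $\mathsf g\to_ap$, together with $\varepsilon$ if $\mathsf g\to_a\mathsf g$. It can be written in size $O(D)$ as $\eta_0|1(\eta_1|\Sigma(\eta_2|\Sigma(\cdots)))$, with each $\eta_j\in\{\varepsilon,\emptyset\}$. Let $\beta$ be the union of $\tau$, all the $\rho_i$, and all the $R_aG_a$. It has no star, and has size $\sum_i|X_i|+O(D)$.

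**Claim 1** *Suppose that $R(a,v)$ occurs in $w$ at position $o$, and let $p$ be a place.*

*(i) Every factor of $w$ in $\mathcal L(\nu(\beta))$ that starts at $o+D+p$ ends just before $o+B+D+p'$, for some $\nu$-successor $p'$ of $p$ under $(a,v)$. If $p'\ne\mathsf g$, then $w[o+B]=1$.*

*(ii) Conversely, let $p'$ be such a successor. If $p'=\mathsf g$, or if the row is followed by $1^D0^D$, then the factor between these two positions belongs to $\mathcal L(\nu(\beta))$.*

*Proof:* If $p=\mathsf g$, the factor starts with $1$, so it can only match some $R_{a'}G_{a'}$. Line $r+2$ forces $a'=a$. Both statements now follow from the definition of $G_a$.

If $p\ge0$, the factor starts with $0$, so it can only match $\tau$ or some $\rho_i$. The first explicit $1$ of $\rho_i$ falls on column $p$ of line $i$. It thus matches iff $p\to_ap+\delta_i$.

Similarly, the first explicit $1$ of $\tau$ matches iff $a$ is a test and $p<t$. In that case $Y$ starts at column $p$ of line $r+3$, on the text $1^{t-1-p}\,0\,v\,1^{D-t-b}$. The choice in each bracket of $Y$ is determined by the next letter. The first $t-1-p$ brackets read ones, the bracket containing $X_p$ must read $0v$, and the last $p\le D-t-b$ brackets read ones. Hence $Y$ matches iff $v\in\mathcal L(\nu(X_p))$. It then reads $t+b$ letters, and $\tau$ reads $B$ letters.

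Finally, the ones of the closing $E$ occupy positions $o+B+p'-D+1,\dots,o+B+p'$. For $p'\ge0$ these include $o+B$. They always lie within the last two lines of the row and the next $D$ letters. For $p'=\mathsf g$ they lie within the last two lines. □

**(Part 1: gathering)** Let $W$ be a word of length $2D+h$ in which each class $z$ occurs at position $D+\iota(z)$. Such a word exists because these occurrences do not overlap. Let $W_z$ be its prefix of length $D+\iota(z)$. Define
$$\alpha=\Big(\bigcup_{z\in\Sigma^h}W_z\Big)\,z_1\cdots z_h\,\Sigma^{2D}E,\qquad e=\alpha\beta^*,$$
and put $o_i=4D+h-1+iB$.

A successful play has at least one step, since the initial places are distinct. Let $w$ be $W1^{2D-1}$ followed by the rows of its signals, which start at $o_0,o_1,\dots$ For a valuation $\nu$ of class $z$, the prefix of length $o_0+D+\iota(z)$ matches $\nu(\alpha)$. Claim 1(ii) then factorizes the rest of $w$ along the moves of the token of $\nu$. The last factor ends at the end of $w$. So $w$ is a witness.

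Conversely, let $w$ be a witness. For each $\nu$, fix a factorization of $w$ into a word of $\nu(\alpha)$ and words of $\nu(\beta)$.

Say that $z'$ *serves* $z$ if $W_{z'}z$ is a prefix of $w$. Every class is served, and each $z'$ serves at most one class. Serving is therefore a bijection. In particular, the longest of the words $W_{z'}$ is a prefix of $w$. That word begins with $W_zz$ for every other class $z$, so the bijection is the identity. Hence the first factor of a valuation of class $z$ has length $o_0+D+\iota(z)$. Some $\iota(z)$ differs from $\mathsf g$, and its $E$ forces $w[o_0]=1$.

We now build a play with the following invariant after $i$ steps:

- if the token of $\nu$ is at $p$, then the factorization for $\nu$ has a cut at $o_i+D+p$;
- if some token is not at $\mathsf g$, then $w[o_i]=1$.

Suppose that the play is not yet successful. Since the game is guarded, some valuation has a cut at $o_i$. Its next factor exists and starts with $1$, so that factor begins with a whole row. All the current cuts lie before the end of this row, so every valuation has a next factor. Claim 1(i) turns these factors into a step that preserves the invariant. Each step uses $B$ further letters of $w$, so the play succeeds within $|w|/B$ steps.

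**(Part 2: clearing)** Let $K$ be the set of rows followed by the letter $1$. An *error* is either a word of $\bar1^B$, or a word $u\sigma$ with $\sigma\in\Sigma$ such that $u$ is a nonempty proper prefix of a word of $K$, while $u\sigma$ is not a prefix of any word of $K$.

The errors have an expression $F$ of size $O(D)$ without stars. Indeed, the patterns $R_a1$ diverge before their wildcards, because of line $r+2$. They thus form a prefix tree with $O(D)$ edges, each labelled by a letter or by $\Sigma$. Write this tree as a nested union that ends by leaving the tree at an inner node other than the root, and add $\bar1^B$. Define
$$\alpha'=\varepsilon\,|\,\Sigma^{D+p_0}\,|\,\bar1\Sigma^{\le2B},\qquad f=\alpha'\,(\beta\,|\,F\Sigma^{\le2B})^*,\qquad e=\varepsilon\,|\,f\,\Sigma\,\Sigma^{\le B-2}.$$

Let $w$ have length $\ell>0$. Call $i\ge0$ *live for $\nu$* if the prefix of length $i$ of $w111\cdots$ matches $\nu(f)$. Then $w$ is a witness iff

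$$\text{no number strictly between $\ell-B$ and $\ell$ is live for any valuation.}\tag{1}$$

Given a successful play, let $w$ consist of its rows and one further row. No error occurs in $w$ at a position corresponding to a place. This is because every row but the last is followed by $1$, line $0$ consists of zeros, and any $B$ consecutive letters include a $1$. By Claim 1(i) and induction, every number below $\ell$ that is live for $\nu$ has the form $iB+D+p$, where $\nu$ has a token at $p$ after $i$ steps. In the last row only $p=\mathsf g$ occurs, so (1) holds.

Conversely, let $w$ be a witness. It is nonempty and satisfies (1). As $0$ is live, $\ell\ge B$.

Call $j$ *flooded* if all of $j,\dots,j+2B$ are live for all valuations. If an error starts at a number live for all valuations, then the position just after it is flooded. Call $i$ a *restart* if $w[i]=1$ and both $i$ and $i+D+p_0$ are live for all valuations.

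Suppose that some number below $\ell$ is flooded, and let $j$ be the largest one. Since $\ell-1$ is not live, $j+2B<\ell$. The $B$ letters starting at $j$ include a $1$, for otherwise $j+B$ would be flooded. The position of this $1$ is a restart in $[j,\ell)$.

By the choice of $\alpha'$, either $0$ is a restart or $1$ is flooded. So there is a largest restart $o<\ell$. By the previous paragraph, no number strictly between $o$ and $\ell$ is flooded.

Put $o_i=o+iB$. Suppose that $o_i<\ell$ is live for all valuations and that $w[o_i]=1$. By (1), $o_{i+1}\le\ell$. The $B-1$ letters starting at $o_i$ form a prefix of a row, since an error among them would flood a number below $\ell$. If $o_{i+1}<\ell$, the same argument shows that the $B$ letters starting at $o_i$ form a row. Then $o_{i+1}$ is live for all valuations, so $o_{i+1}+B\le\ell$. Also $w[o_{i+1}]=1$, since otherwise $o_{i+1}+1$ would be flooded.

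By induction, $\ell=o_j+B$ for some $j$, rows occur at $o_0,\dots,o_{j-1}$, and each of them is followed by $1^D0^D$. Play their signals. By the definition of a restart and Claim 1(ii), if $\nu$ has a token at $p$ after $i$ steps, then $o_i+D+p$ is live for $\nu$. For $i=j$, condition (1) excludes every $p\neq\mathsf g$. So the play succeeds within $j\le\ell/B$ steps. □

### 7.3 Programming the tokens

We use an absolute constant $d$, the number of registers that the routines below need. Let $h$ be the least integer with $q^h\ge2d+2$. For $k\ge0$ put
$$N=q^k,\qquad b=\max\{1,\lfloor\tfrac12\log_q(k+1)\rfloor\},\qquad Q=q^b,\qquad\mu(k)=b^2Q+\lceil k/b\rceil+b+h.$$
Then $\mu(k)=O(n/\log n)$ whenever $k\le n$ and $n\ge2$.

A *binary machine* is a nondeterministic Turing machine with a read-only input tape and one semi-infinite work tape over $\{0,1\}$, initially all zero. It accepts *within $T$ cells* if some accepting computation stays on the first $T$ work cells.

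**Lemma 2** *Fix a binary machine $\mathcal M$. From an input $y$ and numbers $k$ and $m\ge\max\{\mu(k),|y|+2\}$, one can construct in space $O(\log m)$ simple one-star expressions $e_\Box$ (provided $k\ge h$) and $e_\Diamond$, with $k$ variables and size $k+O(m)$, such that:*

- *$\mathcal L_\Box(e_\Box)\ne\emptyset$ iff $\mathcal M$ accepts $y$ within $T_\Box=(N-d-1)\lfloor\log m\rfloor$ cells;*
- *$\mathcal L_\Diamond(e_\Diamond)\ne\Sigma^*$ iff $\mathcal M$ accepts $y$ within $T_\Diamond=Nm$ cells.*

**Lemma 3** *For all $k\ge0$ and $m\ge\mu(k)$ there are simple one-star expressions $e_\Box$ and $e_\Diamond$, with $k$ variables and size $k+O(m)$, such that:*

- *$\mathcal L_\Box(e_\Box)$ is nonempty, and all its words have length at least $m^N$;*
- *the complement of $\mathcal L_\Diamond(e_\Diamond)$ is nonempty, and all its words have length at least $2^{Nm}$.*

We develop the tools for both lemmas and both games together. For gathering, assume $k\ge h$ for now.

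**Test expressions.** Let $k'=k-h$ in gathering and $k'=k$ in clearing, and put $t=Q+\lceil k'/b\rceil$. List $\Sigma^b$ in lexicographic order as $v_0,\dots,v_{Q-1}$.

- For $i<Q$, let $X_i=v_i$ in gathering. In clearing, let $X_i$ denote $\Sigma^b\setminus\{v_i\}$. A union over the position of a mismatch does this in size $O(b^2)$.
- Obtain $X_Q,\dots,X_{t-1}$ by cutting $x_1\cdots x_{k'}$ into pieces of length $b$, and padding the last piece with zeros.

Thus $\sum_i|X_i|\le k+O(m)$, no variable is repeated, and $m\ge t+b$. The words $\nu(X_Q),\dots,\nu(X_{t-1})$ are the *digits* of $\nu$. Its *address* is the sequence of its digits, followed in gathering by its class. Distinct valuations have distinct addresses, which we order lexicographically.

**Programs.** A *program* is a finite directed graph with a start node and a last edge, together with a finite set of *roles*. The graph and the roles do not depend on $k$, $m$ or $y$. Every token outside $\mathsf g$ has a role and a *position* in $\mathbb Z_m$.

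Each edge carries an instruction, which gives the successors of a token in terms of its role and position. The dependence on the position is arbitrary. A successor may have any role, and its position changes by $-1$, $0$ or $1$. An instruction may also send a token from position $0$ to $\mathsf g$, give arbitrary successors to $\mathsf g$, or make a token *object*. Tokens that it does not mention stay as they are.

There are two special roles, `test` and `bad`. In gathering, an objecting token has no successor. In clearing, it keeps its position and takes the role `bad`, which it retains under all edges. Some edges are tests. Under these, a token with role `test` stays if it passes the test of Section 7.1, and has no other successor.

Each token outside $\mathsf g$ whose role is not special also stores a node of the graph. The commands are the edges. Under an edge from $u$ to $u'$, a token that stores a node other than $u$ objects. All other tokens follow the instruction, and every successor that stores a node stores $u'$. Initial tokens store the start node.

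Call a role, together with its stored node if any, a *state*. Number the states $0,\dots,S-1$, with `test` as state $0$, adding unused states so that $S\ge|\Gamma|$. Represent state $s$ at position $i$ by the place $sm+i$. This gives a token system of width $D=Sm\ge2t+b$. Each shift equals $(s'-s)m+\delta$ with $\delta\in\{0,\pm1,\pm(m-1)\}$, or equals $-D-sm$. So $r$ is bounded, and Lemma 1 gives size $k+O(m)$.

Programs start and end as follows.

- In gathering, the last edge is preceded by a loop that advances all tokens not at position $0$. The last edge sends tokens at position $0$ to $\mathsf g$, and tokens at other positions object.
- In clearing, $p_0$ has role `bad`, and there is one extra command, `start`. Under it, all tokens outside $\mathsf g$ disappear, and the guard creates the initial tokens of the program. The last edge removes all tokens except guards and bad tokens.

In all our programs, some token stores the current node until the last edge is taken. A gathering play therefore follows a path of the program without objections, and succeeds exactly when it takes the last edge. A successful clearing play must use `start`, and no token objects after its last use. From then on, it too follows a path up to the last edge. In both games, then, a successful play exists iff the program can be run to its end without objection.

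When we state the effect of a routine, we mean two things. It can be completed without objection, and every such completion has the stated effect.

**Registers.** A *register* is a nonempty set of tokens with a role of their own and a common position, called its value. The program can increment and decrement a register. It can also branch on any property of the value: it guesses the answer, and the tokens object if the guess is wrong. With a fixed number of scratch registers, the usual counter-machine routines [10] copy and compare values and perform arithmetic below $m$.

The remaining working tokens are *memory tokens*. Each carries, as part of its role, a *mark* from a finite set.

**Claim 2** *There is a routine* PROBE *with the following effect. Given registers $J$ and $U$ with $Q\le J<t$ and $U<Q$, each memory token of each valuation $\nu$ records whether $\nu(X_J)$ is smaller than, equal to, or larger than $v_U$. The memory tokens are otherwise unchanged.*

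*Proof:* Declare all memory tokens *waiting*. Let a register $V$ run through $0,\dots,Q-1$. For each value of $V$ and each mark $s$, repeat the following $m$ times. The loop over marks is written out in the program graph.

1. Each waiting token with mark $s$ at position $0$ has two successors: one is still waiting, and the other is *active*.
2. The active tokens advance $J$ positions, counted by a scratch register, and take the role `test`. In gathering, the tokens of $V$ take this role too. In clearing, they keep their role and also create copies with role `test`.
3. A test is issued.
4. Tokens with role `test` at positions below $Q$ become the register $V$ again in gathering, and object in clearing.
5. The other tokens with role `test` get their mark $s$ back and retreat $J$ positions. They become *done*, and record the comparison of $V$ with $U$.
6. All memory tokens, waiting or done, advance one position.

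After all the loops, one more instruction leaves the waiting tokens without successors, and makes the done tokens ordinary memory tokens again.

The word in the signal of step 3 must be $v_V$. For any other word, the tokens of $V$ have no successor in gathering, and their copies survive and object in clearing. So an active token of $\nu$ passes iff $\nu(X_J)=v_V$.

By step 6, a waiting token is offered activation exactly once for each value of $V$. In gathering, it can and must accept the unique offer with $v_V=\nu(X_J)$. In clearing, the copy created by that offer is the only one that survives the routine. Each inner loop rotates the memory by $m$, so all positions are restored. □

**Initial tokens.** In clearing, `start` gives each valuation one token per register, at position $0$. It also gives it one memory token at each of the $m$ positions, with the bit $0$ in its mark.

In gathering, number the classes $0,\dots,q^h-1$. Class $0$ starts at $\mathsf g$. For $1\le i\le d$, class $i$ starts as register $i$. The other classes start as memory tokens, with their class in their marks. All these positions are $0$, so the initial places are at distance at least $m\ge h$.

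So far, a constant fraction of the valuations holds no memory. We release them as follows. The program calls PROBE with $U=0$ for each $J$, so that each memory token learns whether all its digits are zero. It then resets the registers to $0$ and executes a single *handover* instruction:

- the tokens of classes $0,\dots,d$ become memory tokens at position $0$, marked with their classes;
- the unique token of class $d+1$ with all digits zero moves to $\mathsf g$;
- for $1\le i\le d$, the unique token of class $d+1+i$ with all digits zero becomes register $i$.

Now all but $d+1$ *exceptional* valuations have a memory token. The handover is the only instruction that moves a token off $\mathsf g$, and it occurs once. By Claim 2, every play that performs it gets a new guard in the same step. Hence the game is guarded.

**Claim 3** *Call the memory tokens of one valuation a* block*, and order the nonempty blocks by address. A program can maintain a* current *block, move to the next or previous block if it exists, and branch on whether the current block is first or last.*

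*Proof:* We first guess an address $u$ and compare all blocks with it. For $J=Q,\dots,t-1$, the program chooses $U<Q$ and calls PROBE. For the last digit, it checks that $v_U$ ends with the padding zeros. In gathering it then chooses a class, which the tokens compare with their own. It remembers whether all chosen digits were zero, and refuses the exceptional addresses. Each memory token keeps the first comparison result other than "equal". Thus $u$ ranges exactly over the addresses of blocks, and every memory token learns how its address compares with $u$.

Each mark contains a flag *left*, *current* or *right*, initially right. To move right, guess $u$ as above. Tokens flagged left or current object unless their address is below $u$. Tokens flagged right object if their address is below $u$. This succeeds iff $u$ is the least address flagged right. The flags are then set according to the comparison with $u$. The first such move selects the first block. Moving left is symmetric.

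To verify that the current block is last, make the tokens flagged right object. To verify that it is not, move right and back. The first block is recognized in the same way. □

**Proof of Lemma 2:**

The program keeps the state of $\mathcal M$ in its node and the input head position in a register. As $m\ge|y|+2$, the scanned input symbol or endmarker is a property of the value of that register. The work tape is spread over the blocks, with the head in the current block.

In gathering there are $N-d-1$ blocks, each a single token. Its position encodes $\lfloor\log m\rfloor$ bits, and the current token can be used as a register. Another register holds $2^i$, where $i$ is the offset of the head in the block. If the current token has position $j$, the scanned bit is the parity of $\lfloor j/2^i\rfloor$. Writing adds or subtracts $2^i$ when the bit changes.

In clearing there are $N$ blocks. Each has $m$ tokens, with one bit in each mark. A register holds the offset $i$. To access the scanned bit, the tokens of the current block retreat $i$ positions. The program guesses the bit. The current token at position $0$ objects if the guess is wrong, and otherwise stores the new bit. The block then advances $i$ positions.

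In both games, the head crosses block boundaries by Claim 3, and the simulation cannot continue if it leaves the available tape. The program proceeds to its end exactly when $\mathcal M$ accepts. The number of registers does not depend on $\mathcal M$, $q$ or $h$, which justifies the choice of $d$.

Now apply Lemma 1. All numbers in the construction are $m^{O(1)}$, and the relations $\to_a$ can be decided from $y$, $k$ and $m$ in space $O(\log m)$. So the expression can be printed in that space. □

**Proof of Lemma 3:**

In clearing, the program uses the $Nm$ memory bits as a binary counter, and ends at its first overflow. A successful play exists, and every successful play has at least $2^{Nm}$ steps. Lemma 1 applies.

In gathering with $k\ge h$, the program repeats two actions after the handover.

1. It resets the $d$ registers and runs them through all $m^d$ combinations of values. This needs only increments and zero tests.
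2. It adds one to the base-$m$ number whose digits are the positions of the $N-d-1$ memory tokens. It ends if the carry leaves the last block.

A successful play exists. In every successful play, all $m^{N-1}$ assignments of positions to the $N-1$ tokens outside $\mathsf g$ occur before the last step. So the play has at least $m^{N-1}$ steps. By Lemma 1, every witness has length at least $Dm^{N-1}\ge m^N$.

For each of the finitely many $k$ with $1\le k<h$, use $k$ class variables and no digits. Class $0$ is the guard, and each other class is a register. The program runs these $N-1$ registers through all their values, which gives the same bound. For $k=0$, take the expression $0^m$. □

### 7.4 Proofs of the theorems

Fix a universal binary machine $\mathcal U$ with the following standard property. Every nondeterministic machine $\mathcal M$ has a self-delimiting code $\langle\mathcal M\rangle$ and a constant $C_{\mathcal M}$ such that, on inputs $y$ beginning with this code:

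- $\mathcal U$ accepts $y$ iff $\mathcal M$ does;
- if $\mathcal M$ has an accepting computation on $s$ cells, then $\mathcal U$ accepts within $C_{\mathcal M}(s+\log|y|)$ cells.

Choose $C_1$ so that the expressions of Lemma 3, and those of Lemma 2 for $\mathcal U$, have size at most $k+C_1m$. Given $(n,k)$, put $m=\lfloor(n-k)/C_1\rfloor$. Since $\mu(k)=O(n/\log n)$, we can fix $C$ so that every admissible pair satisfies
$$m\ge\mu(k),\qquad m\ge\frac{n-k}{2C_1},\qquad\log m=\Omega(\log n).\tag{2}$$
With this $m$, all those expressions are $(n,k)$-expressions.

**Proof of Theorems 2, 4 and 5:**

The position automaton [4] of $\nu(e)$ has an initial state without incoming transitions, and at most $n$ further states. The product over all valuations therefore has at most $n^{q^k}+1$ reachable states. The subset construction for their union has at most $2^{nq^k}+1$ reachable states. Shortest paths in these two automata give the upper bounds on word lengths.

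The lower bounds on word lengths follow from Lemma 3 and (2). An NFA has more states than the length of its shortest accepted word. A complete DFA has more states than the length of its shortest rejected word. This gives the lower bounds in Theorem 5. □

**Proof of Theorems 1 and 3:**

We use the theorem of Immerman and Szelepcsényi [5, 12] in the following form. For every nondeterministic machine $A$ there is a nondeterministic machine $\bar A$ that accepts no input accepted by $A$. If $A$ uses finite space $s$ on an input of length $\ell$ and does not accept it, then $\bar A$ has an accepting computation on $O(s+\log\ell)$ cells.

*(Upper bounds)* Take the usual automaton with $\varepsilon$-transitions for $e$. Its $O(n)$ states are the entries and exits of subexpressions, and its transitions can be read off $e$ in logarithmic space. Guess a word letter by letter. For nonemptiness, keep one state per valuation, in $O(q^k\log n)$ bits. For non-universality, keep one set of states per valuation, in $O(q^kn)$ bits, and complement the resulting machine.

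*(Space lower bounds)* We diagonalize in the manner of Stockmeyer [11]. Let $A$ be as in either theorem. For nonemptiness put $A'=\bar A$ and $*=\Box$. For universality put $A'=A$ and $*=\Diamond$.

Define a machine $\mathcal M$ as follows. Its input $y$ ends in $\#k\#m$, with both numbers in binary. It runs $A'$ on the expression $e_*$ that Lemma 2 produces for $\mathcal U$, $y$, $k$ and $m$. It recomputes the symbols of $e_*$ as needed, in space $O(\log m)$.

Let $(n,k)$ be admissible, choose $m$ as above, and put $y=\langle\mathcal M\rangle\#k\#m$. For large $n$ we have $|y|+2\le m$, so Lemma 2 applies. Let $s$ be the space that $A$ uses on $e_*$. We may assume that $s$ is finite. By Lemma 2,
$$\mathcal M\text{ accepts }y\iff\mathcal U\text{ does not accept }y\text{ within }T_*\text{ cells}.$$
If $\mathcal M$ did not accept $y$, then $\mathcal U$ would not accept it at all, contradicting this equivalence. So $\mathcal M$ accepts $y$, and it does so on $O(s+\log m)$ cells. Hence $\mathcal U$ accepts $y$ within $C_A(s+\log m)$ cells, for a constant $C_A$ depending on $A$, but not within $T_*$ cells. Therefore
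$$s>T_*/C_A-\log m.$$
By (2), the right side is $\Omega(q^k\log n)$ for $*=\Box$ and large $k$. It is $\Omega(q^k(n-k))$ for $*=\Diamond$ and large $n$.

*(Completeness)* Membership in EXPSPACE follows from the upper bounds and Savitch's theorem. Every language in EXPSPACE is recognized by a binary machine within $2^{p(|y|)}$ cells, for some polynomial $p$. Apply Lemma 2 with $k=p(|y|)+h$ and $m=\max\{\mu(k),|y|+2\}$. Both $T_\Box$ and $T_\Diamond$ are then at least $2^{p(|y|)}$. This gives polynomial-time reductions to nonemptiness and to non-universality for simple one-star expressions. Since EXPSPACE is closed under complement, both theorems follow. □
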